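\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Sb}{Sb}
\DeclareMathOperator{\Rd}{Rd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\last}{last}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\RA}{\mathsf{RA}}
\newcommand{\RPA}{\mathsf{RPA}}
\newcommand{\RDF}{\mathsf{Rdf}}
\newcommand{\cy}{\mathsf{c}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\pe}{\mathsf{p}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Which substitutions are finitely axiomatizable?]{Which substitutions are finitely axiomatizable over the cylindrifications?}
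\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andr\'eka, Gyenis and N\'emeti proved that the polyadic axioms axiomatize $\RPA_\alpha$ over $\RDF_\alpha$ for finite $\alpha\ge3$. They left open whether the transpositions alone are finitely axiomatizable over the cylindrifications. We show that they are: one new equation in one variable suffices, and it works in infinite dimension as well. We then extend their theorem to other families of substitutions and find its limits. For finite $\alpha\ge3$, the substitutions along a permutation group are finitely axiomatizable over the cylindrifications if and only if the group is generated by transpositions. For finite $\alpha\ge4$, a single nontrivial substitution is so if and only if it interchanges two variables or replaces some variables by one and the same variable.
\end{abstract}

\maketitle

\section{The last edge, and what lies beyond it}\label{sec:intro}

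First-order logic with $\alpha$ variables can be studied through algebras of $\alpha$-ary relations. Quantifiers become the cylindrifications $\cy_i$, equality becomes the diagonal constants, and changing variables along a map $\sigma:\alpha\to\alpha$ becomes the substitution $\su_\sigma$. For finite $\alpha\ge3$ the resulting classes of representable algebras have no finite axiomatization. This holds already for the class $\RDF_\alpha$, whose only extra-Boolean operations are the cylindrifications.\footnote{The cylindric case is due to Monk \cite{M69}, the polyadic and diagonal-free cases to Johnson \cite{J69}. For background see \cite{Hal,HMT}.}

Johnson \cite{J69} began to ask which operations are responsible, and Andr\'eka \cite{A97} arranged these questions on the edges of a tree. In the presence of the diagonals, the transpositions $\pe_{ij}=\su_{[i,j]}$ need infinitely many axioms over the cylindrifications, by Andr\'eka, N\'emeti and Tuza \cite{ANT}. Without the diagonals, Andr\'eka, Gyenis and N\'emeti obtained positive answers. In \cite{AGN1} they showed that the replacements $\su_{ij}=\su_{[i/j]}$ are finitely axiomatizable over $\cy_i,\pe_{ij}$. In \cite{AGN} they did the same for $\su_{ij}$ over $\cy_i$ and for $\pe_{ij}$ over $\cy_i,\su_{ij}$. This gave their main theorem: for finite $\alpha\ge3$, Halmos' equations axiomatize the class $\RPA_\alpha$ of representable polyadic algebras over $\RDF_\alpha$.

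One edge of the tree stayed undecided, that of $\pe_{ij}$ over $\cy_i$. It is the closing problem of \cite{AGN}, and our first theorem solves it. We write $\oplus$ for symmetric difference and $\Rd_c\gA$ for the reduct of $\gA$ to the Boolean operations and the cylindrifications.

\begin{theorem}[$\pe_{ij}$ is finitely axiomatizable over $\cy_i$]\label{thm:p}
Let $\alpha\ge3$ be any ordinal. An algebra $\gA=\langle A,+,-,\cy_i,\pe_{ij}\rangle_{i,j<\alpha}$ is representable if and only if $\Rd_c\gA\in\RDF_\alpha$ and $\gA$ satisfies the following for all $i,j,k,l<\alpha$, where $\tau=[i,j]$, and $\cy_3$ is omitted if $\alpha=3$.
\begin{align}
&\pe_{ij}(x+y)=\pe_{ij}x+\pe_{ij}y,\qquad \pe_{ij}(-x)=-\pe_{ij}x,\label{p1}\\
&\pe_{ii}x=x,\qquad \pe_{ij}\pe_{ij}x=x,\qquad \pe_{ij}\pe_{kl}x=\pe_{\tau(k)\tau(l)}\pe_{ij}x,\label{p2}\\
&\pe_{ij}\cy_kx=\cy_{\tau(k)}\pe_{ij}x,\label{p3}\\
&\cy_1\bigl(-\cy_2\cy_3(x\oplus\pe_{01}x)\bigr)=1.\label{p4}
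\end{align}
\end{theorem}

Equations \eqref{p1}--\eqref{p3} are the familiar ones, see \cite[Section 1]{ANT}. Equation \eqref{p4} is what survives of the law $\exists v_1(v_0=v_1)$ when equality is not available. For infinite $\alpha$ the list consists of finitely many schemata.

Theorem \ref{thm:p} and the main theorem of \cite{AGN} suggest a general question. Let $\alpha$ be finite and let $M$ be a submonoid of the monoid $T$ of all maps $\alpha\to\alpha$. Are the operations $\su_\sigma$, $\sigma\in M$, finitely axiomatizable over the cylindrifications?

For nonempty $\Gamma\subseteq\alpha$ and $j\in\alpha\setminus\Gamma$, the \emph{collapse} $[\Gamma/j]$ sends the members of $\Gamma$ to $j$ and fixes all other indices. We call transpositions and collapses \emph{elementary}, and we put $K_{[i,j]}=\{i,j\}$ and $K_{[\Gamma/j]}=\Gamma\cup\{j\}$. As usual, $\cy_{(\Gamma)}$ is the composite of the $\cy_i$, $i\in\Gamma$.

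\begin{theorem}[Elementary substitutions are finitely axiomatizable over $\cy_i$]\label{thm:pos}
Let $3\le\alpha<\omega$, and suppose that $M\subseteq T$ is generated by the set $E$ of its elementary members. An algebra $\gA=\langle A,+,-,\cy_i,\su_\sigma\rangle_{i<\alpha,\sigma\in M}$ is representable if and only if $\Rd_c\gA\in\RDF_\alpha$ and $\gA$ satisfies the following for all $\sigma,\tau\in M$, $\Gamma\subseteq\alpha$ and $i<\alpha$.
\begin{align}
&\su_\sigma(x+y)=\su_\sigma x+\su_\sigma y,\qquad \su_\sigma(-x)=-\su_\sigma x,\label{m1}\\
&\su_{\sigma\circ\tau}x=\su_\sigma\su_\tau x,\qquad \su_{\Id}x=x,\label{m2}\\
&\cy_{(\Gamma)}\su_\sigma x=\su_\sigma\cy_{(\sigma^{-1}\Gamma)}x\quad\text{if $\sigma$ is injective on $\sigma^{-1}\Gamma$},\label{m3}\\
&\cy_{(\alpha\setminus\{i\})}\prod_{\sigma\in E}-\cy_{(\alpha\setminus K_\sigma)}(x_\sigma\oplus\su_\sigma x_\sigma)=1.\label{m4}
\end{align}
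If these hold and $\Rd_c\gA$ is isomorphic to a set algebra with base $U$, then $\gA$ is isomorphic to a set algebra. For finite $U$, a base of size $\alpha(2\alpha-1)|U|$ suffices.
\end{theorem}

In particular, every subfamily of the operations $\su_{ij},\pe_{ij}$ is finitely axiomatizable over the cylindrifications. For $M=T$, equation \eqref{m4} follows from \eqref{m1}--\eqref{m3} and Halmos' remaining axiom
\begin{equation}\label{m5}
\su_\sigma\cy_{(\Gamma)}x=\su_\tau\cy_{(\Gamma)}x\quad\text{if $\sigma$ and $\tau$ agree outside $\Gamma$}.
\end{equation}
So Theorem \ref{thm:pos} contains \cite[Theorem 1.1]{AGN}. It also gives the following two additions to it. (The proof in \cite{AGN} passes to an infinite base.)

\begin{corollary}\label{cor:pa}
(i) A polyadic algebra of finite dimension $\alpha\ge3$ is isomorphic to a set algebra with finite base if and only if its reduct $\Rd_c\gA$ is.

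(ii) A quasi-polyadic algebra $\gA$ of infinite dimension $\alpha$ is representable if and only if $\Rd_c\gA\in\RDF_\alpha$.\footnote{Such an algebra has an operation $\su_\sigma$ for each $\sigma$ moving finitely many indices. We use only that it satisfies \eqref{m1}--\eqref{m3} and \eqref{m5} for finite $\Gamma$.}
\end{corollary}

One might now expect that, in the absence of the diagonals, substitutions never need infinitely many axioms. This is false. For groups and for single operations, Theorem \ref{thm:pos} already covers all the positive cases.

\begin{theorem}[The converse]\label{thm:neg}
Let $\alpha$ be finite.
\begin{enumerate}
\item[(i)] Let $\alpha\ge3$ and let $G$ be a group of permutations of $\alpha$. The operations $\su_g$, $g\in G$, are finitely axiomatizable over the cylindrifications if and only if $G$ is generated by transpositions.
\item[(ii)] Let $\alpha\ge4$ and $\sigma\in T$. The operation $\su_\sigma$ is finitely axiomatizable over the cylindrifications if and only if $\sigma$ is elementary or the identity.
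\end{enumerate}
\end{theorem}

For instance, the cyclic shift of three variables needs infinitely many axioms. So does the simultaneous replacement $\su_{01}\su_{23}$, although the pair of operations $\su_{01},\su_{23}$ does not. We do not obtain a criterion for arbitrary monoids, see Problem \ref{prob}.

Two ideas in the positive proof come from \cite{AGN}. One is to rename the points on each axis separately, so that the true diagonals land in the right place. The other is to enlarge the base and mix the permuted copies of a representation. In \cite{AGN} both steps rely on abstract diagonal elements obtained from the $\su_{ij}$. We use fixed points in the ultrafilter frame instead, and we mix by sorting. The negative proof follows Monk's plan \cite{M69} of nonrepresentable algebras with a representable ultraproduct. It combines a probabilistic argument in the manner of Erd\H os with step-by-step representations as in \cite{HH}.

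Section \ref{sec:def} fixes the notation, and Section \ref{sec:uf} deals with ultrafilter frames. Theorem \ref{thm:pos} is proved in Section \ref{sec:pos}, Theorem \ref{thm:p} and Corollary \ref{cor:pa} in Section \ref{sec:p}, and Theorem \ref{thm:neg} in Section \ref{sec:neg}.

\section{The algebras in play}\label{sec:def}

Unless we say otherwise, $3\le\alpha<\omega$. Composition of functions is often written by juxtaposition, so $t\sigma=\langle t_{\sigma(i)}:i<\alpha\rangle$ for $t\in{}^\alpha U$. The sequence $t(i/u)$ has value $u$ at $i$ and agrees with $t$ elsewhere. The set $\{t(i/u):u\in U\}$ is the \emph{$i$-line} through $t$. For $R\subseteq{}^\alpha U$ let
\begin{align*}
\mathrm C_iR&=\{t\in{}^\alpha U: t(i/u)\in R\text{ for some }u\in U\},\\
\mathrm S_\sigma R&=\{t\in{}^\alpha U:t\sigma\in R\}.
\end{align*}
A \emph{set algebra of type $M$ with base $U$} is a subalgebra of
\[
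\langle\Sb({}^\alpha U),\cup,\setminus,\mathrm C_i,\mathrm S_\sigma\rangle_{i<\alpha,\sigma\in M}.
\]
Following \cite{AGN}, $\RA^M_\alpha$ is the class of isomorphic copies of these algebras. We write $\RA^c_\alpha$ if there are no substitutions and $\RA^{cp}_\alpha$ if they are the transpositions. An algebra is \emph{representable} if it embeds into a product of set algebras, and $\RDF_\alpha=\mathbf{SP}\RA^c_\alpha$. These definitions apply to infinite $\alpha$ too.

A class $\mathsf K$ is \emph{finitely axiomatizable over} a class $\mathsf K'$ of smaller similarity type if, for some first-order sentence, $\mathsf K$ consists of those models of the sentence whose reducts lie in $\mathsf K'$. Theorem \ref{thm:neg} holds both for $\RA^M_\alpha$ over $\RA^c_\alpha$ and for $\mathbf{SP}\RA^M_\alpha$ over $\RDF_\alpha$. It does not matter whether the similarity type contains all of $M$ or only a generating set, since the other operations are term-definable.

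Equations \eqref{p1}--\eqref{p3} and \eqref{m1}--\eqref{m3} are well known to hold in set algebras. For elementary $\sigma$ we have
\begin{equation}\label{fix}
t\sigma=t\quad\Longleftrightarrow\quad t\text{ is constant on }K_\sigma,
\end{equation}
and such a $t$ never belongs to $R\oplus\mathrm S_\sigma R$. Hence the product in \eqref{m4} contains every constant sequence, and $-\mathrm C_2\mathrm C_3(R\oplus\mathrm S_{[0,1]}R)$ contains every $t$ with $t_0=t_1$. Thus \eqref{m4} and \eqref{p4} hold as well, which proves the ``only if'' parts of Theorems \ref{thm:p} and \ref{thm:pos}.

\section{Fixed points in the ultrafilter frame}\label{sec:uf}

In this section and the next, $M$ and $E$ are as in Theorem \ref{thm:pos}, $\gA$ satisfies \eqref{m1}--\eqref{m3}, and $\Rd_c\gA\in\RDF_\alpha$. Let $X$ be the set of ultrafilters of $\gA$. An element $a$ is \emph{$\Gamma$-closed} if $\cy_{(\Gamma)}a=a$. Write $\xi\equiv_\Gamma\eta$ if the ultrafilters $\xi,\eta$ have the same $\Gamma$-closed members, and write $\equiv_i$ for $\equiv_{\{i\}}$. We use two standard facts.
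\begin{enumerate}
\item[(U1)] If $B\subseteq A$ is closed under products and $\cy_{(\Gamma)}b\in\xi$ for all $b\in B$, then $B\subseteq\eta$ for some $\eta\equiv_\Gamma\xi$.
\item[(U2)] $\equiv_{\Gamma\cup\Delta}$ is the relational composite of $\equiv_\Gamma$ and $\equiv_\Delta$.
\end{enumerate}
Fact (U1) holds because $\cy_{(\Gamma)}(b\cdot d)=\cy_{(\Gamma)}b\cdot d\ne0$ for every $\Gamma$-closed $d\in\xi$. For (U2), given $\xi\equiv_{\Gamma\cup\Delta}\xi'$, apply (U1) to the set of $\Delta$-closed members of $\xi'$.

By \eqref{m1} and \eqref{m2}, $\xi\cdot\sigma=\{a:\su_\sigma a\in\xi\}$ defines a right action of $M$ on $X$. For a permutation $g\in M$ and a collapse $\sigma=[\Gamma/j]\in M$, equation \eqref{m3} gives
\begin{align}
\xi\equiv_\Gamma\eta&\quad\Longleftrightarrow\quad\xi\cdot g\equiv_{g^{-1}\Gamma}\eta\cdot g,\label{act1}\\
\xi\equiv_\Gamma\eta&\quad\Longrightarrow\quad\xi\cdot\sigma=\eta\cdot\sigma.\label{act2}
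\end{align}
For \eqref{act2}, note that $\sigma^{-1}\Gamma=\emptyset$, so each $\su_\sigma a$ is $\Gamma$-closed.

\begin{definition}\label{def:lab}
A \emph{labelling} is a map $\lambda:{}^\alpha U\to X$, with $U\ne\emptyset$, which takes every $i$-line onto a $\equiv_i$-class, for all $i<\alpha$. It \emph{respects} $\sigma$ if $\lambda(t\sigma)=\lambda(t)\cdot\sigma$ for all $t$.
\end{definition}

Labellings are the bounded morphisms of modal logic. Put $h_\lambda(a)=\{t:a\in\lambda(t)\}$. This map preserves the Boolean operations and, by (U1), the cylindrifications. It preserves $\su_\sigma$ if $\lambda$ respects $\sigma$. For any fixed $t$, the set $h_\lambda(a)$ is nonempty iff $\cy_{(\alpha)}a\in\lambda(t)$. Consequently,
\begin{equation}\label{ker}
\text{if $\lambda$ and $\mu$ have a common value, then $h_\lambda$ and $h_\mu$ have the same kernel.}
\end{equation}

The next lemma is the usual saturation argument, cf.\ \cite[Section 3.6]{Gol}.

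\begin{lemma}\label{lem:sat}
Let $h$ be a homomorphism from $\Rd_c\gA$ into a set algebra with nonempty base $U_0$. There is a labelling $\lambda:{}^\alpha U\to X$ such that $h_\lambda$ and $h$ have the same kernel, and $U=U_0$ if $U_0$ is finite.
\end{lemma}
\begin{proof}
Let $\langle U,h'(a)\rangle_{a\in A}$ be an $\omega$-saturated elementary extension of the structure $\langle U_0,h(a)\rangle_{a\in A}$. Then $h'$ is a homomorphism with the same kernel as $h$. Put $\lambda(t)=\{a:t\in h'(a)\}$. Labels on one $i$-line are $\equiv_i$-equivalent. If $\eta\equiv_i\lambda(t)$, then $t\in\mathrm C_ih'(a)$ for all $a\in\eta$. As $\eta$ is closed under products, saturation gives a single $u$ with $t(i/u)\in h'(a)$ for all $a\in\eta$. Thus $\lambda(t(i/u))=\eta$.
\end{proof}

The following sets will serve in place of diagonal elements. For $\sigma\in E$ let
\[
Z^\Gamma_\sigma=\{\xi\in X:\eta\cdot\sigma=\eta\text{ for all }\eta\equiv_\Gamma\xi\},\qquad
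Z_\sigma=Z_\sigma^{\alpha\setminus K_\sigma},\qquad Z=\bigcap_{\sigma\in E}Z_\sigma .
\]

\begin{lemma}\label{lem:B}
For $\sigma\in E$, the set $B^\Gamma_\sigma=\{-\cy_{(\Gamma)}(a\oplus\su_\sigma a):a\in A\}$ contains $1$ and is closed under products. Every ultrafilter including it belongs to $Z^\Gamma_\sigma$.
\end{lemma}
\begin{proof}
Write $\partial a=a\oplus\su_\sigma a$. We have $\partial0=0$, so for the first claim it is enough to show that the range of $\partial$ is closed under sums. If $\sigma$ is a collapse, then $\su_\sigma$ is idempotent, and this range is the ideal $\{b:\su_\sigma b=0\}$. If $\sigma$ is a transposition, then $b=\partial a$ is fixed by $\su_\sigma$, and therefore
\[
\partial\bigl(a\cdot b+a'\cdot(-b)\bigr)=b\cdot\partial a+(-b)\cdot\partial a'=\partial a+\partial a'.
\]
Finally, if $B^\Gamma_\sigma\subseteq\xi\equiv_\Gamma\eta$, then $\eta$ contains no $\partial a$. This says that $\eta\cdot\sigma=\eta$.
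\end{proof}

\begin{lemma}\label{lem:star}
If $\gA$ satisfies \eqref{m4}, then
\begin{equation}\label{star}
\text{for all $\xi\in X$ and $i<\alpha$ there is $\eta\in Z$ with $\eta\equiv_{\alpha\setminus\{i\}}\xi$.}\tag{$*$}
\end{equation}
\end{lemma}
\begin{proof}
Apply (U1) to the set of all products $\prod_{\sigma\in E}b_\sigma$ with $b_\sigma\in B_\sigma^{\alpha\setminus K_\sigma}$, and use Lemma \ref{lem:B}.
\end{proof}

\section{Elementary substitutions are finitely axiomatizable over $\RA^c_\alpha$}\label{sec:pos}

By Lemmas \ref{lem:sat} and \ref{lem:star}, what is left is to turn an arbitrary labelling into one that respects $M$.

\begin{theorem}\label{thm:lab}
Assume \eqref{star}. For every labelling $\lambda_0:{}^\alpha U\to X$ there is a labelling $\mu$ with base $\alpha\times U\times W$, where $|W|=2\alpha-1$, which respects every member of $M$ and has a value in common with $\lambda_0$.
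\end{theorem}

We prepare the proof with two lemmas. Call a labelling $\lambda$ \emph{normal} if $\lambda(t)\cdot\sigma=\lambda(t)$ whenever $\sigma\in E$ and $t\sigma=t$. Put $V=\alpha\times U$.

\begin{lemma}\label{lem:normal}
There is a normal labelling $\lambda:{}^\alpha V\to X$ with the same range as $\lambda_0$.
\end{lemma}
\begin{proof}
Let $v=(i,u)\in V$. By (U2), $\lambda_0$ maps $\{t:t_i=u\}$ onto a $\equiv_{\alpha\setminus\{i\}}$-class. So by \eqref{star} we can choose $r^v\in{}^\alpha U$ with $r^v_i=u$ and $\lambda_0(r^v)\in Z$. For $j<\alpha$, the map $\pi_j:V\to U$ given by $\pi_j(v)=r^v_j$ is onto. Hence
\[
\lambda(t)=\lambda_0\bigl(\langle\pi_j(t_j):j<\alpha\rangle\bigr)
\]
is a labelling with the same range as $\lambda_0$. Suppose $t\sigma=t$ with $\sigma\in E$. By \eqref{fix}, $t$ has a constant value $v$ on $K_\sigma$, so $\langle\pi_j(t_j):j<\alpha\rangle$ agrees with $r^v$ on $K_\sigma$. Thus $\lambda(t)\equiv_{\alpha\setminus K_\sigma}\lambda_0(r^v)\in Z_\sigma$, and $\sigma$ fixes $\lambda(t)$.
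\end{proof}

Write $i\sim j$ if $i=j$ or $[i,j]\in M$. This is an equivalence relation, and we call its classes \emph{blocks}. The group $H$ generated by the transpositions in $M$ is the direct product of the groups $\Sym(K)$, where $K$ runs over the blocks. For $g\in H$ put
\[
\lambda^g(t)=\lambda(tg)\cdot g^{-1}.
\]
Then $(\lambda^g)^k=\lambda^{kg}$. Each $\lambda^g$ is a labelling by \eqref{act1}. It is normal because $E$ is closed under conjugation by $g$.

\begin{lemma}\label{lem:slide}
Let $K$ be the block of $i$. For all $g\in H$, $k\in\Sym(K)$ and $t\in{}^\alpha V$ we have $\lambda^{kg}(t)\equiv_i\lambda^g(t)$.
\end{lemma}
\begin{proof}
The transpositions $[i,j]$ with $j\in K\setminus\{i\}$ generate $\Sym(K)$. Since $g$ is arbitrary, we may assume $k=[i,j]$. Let $t'=t(i/t_j)$. Then $t'k=t'$, so $\lambda^{kg}(t')=\lambda^g(t')\cdot k=\lambda^g(t')$ by normality. Therefore
\[
\lambda^{kg}(t)\equiv_i\lambda^{kg}(t')=\lambda^g(t')\equiv_i\lambda^g(t).\qedhere
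\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lab}]
We will sort a sequence, read off its label, and undo the sorting on the label. To keep the base finite, we let the order used for sorting depend on the sequence.

Let $|W|=2\alpha-1$. We choose an element $\last(S)\in S$ for each nonempty $S\subseteq W$ of size at most $\alpha$, in such a way that
\begin{equation}\label{last}
\text{if $|S|<\alpha$, then $\last(S\cup\{w\})=w$ for some $w\in W\setminus S$.}
\end{equation}
This can be done by Hall's theorem. Indeed, for $m<\alpha$ each $m$-subset of $W$ lies in $2\alpha-1-m\ge m+1$ subsets of size $m+1$, and each of the latter has $m+1$ subsets of size $m$. So there is an injection $S\mapsto S\cup\{w_S\}$ from the $m$-subsets to the $(m+1)$-subsets. Put $\last(S\cup\{w_S\})=w_S$, and choose the other values arbitrarily.

For $w\in W$ fix a linear order $<_w$ of $V\times W$ in which $V\times\{w\}$ is a final segment. For $t\in{}^\alpha(V\times W)$ let $\bar t\in{}^\alpha V$ be its projection, and let $W(t,K)$ be the set of $W$-components of the $t_j$, $j\in K$. Call $t$ \emph{sorted} if on each block $K$ it is weakly increasing in the order $<_{\last(W(t,K))}$. Every $H$-orbit of sequences has exactly one sorted member. Define
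\[
\mu(t)=\lambda^g(\bar t\,),\qquad\text{where $g\in H$ and $tg$ is sorted.}
\]

\emph{The definition is unambiguous.} Suppose that $tg=tg'=s$. Then $g^{-1}g'$ stabilizes $s$, so it is a product of transpositions $[i,j]\in M$ with $s_i=s_j$. By normality it fixes $\lambda(\bar s)$. Hence $\lambda(\bar s)\cdot g^{-1}=\lambda(\bar s)\cdot g'^{-1}$.

\emph{The map $\mu$ is a labelling.} Let $K$ be the block of $i$, and let $t,s$ lie on one $i$-line. They can be sorted by permutations $g$ and $kg$ with $k\in\Sym(K)$. By Lemma \ref{lem:slide},
\[
\mu(s)=\lambda^{kg}(\bar s)\equiv_i\lambda^g(\bar s)\equiv_i\lambda^g(\bar t\,)=\mu(t).
\]
So the line is mapped into a $\equiv_i$-class. Now apply \eqref{last} to $S=W(t,K\setminus\{i\})$ to get $w$, and put $t^v=t(i/(v,w))$ for $v\in V$. On $K$, every $t^v$ is sorted according to $<_w$, and its $i$th entry is the greatest. Thus a single $g$ sorts all the $t^v$. The labels $\mu(t^v)=\lambda^g(\bar t(i/v))$ then fill a whole $\equiv_i$-class.

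\emph{The labelling $\mu$ respects $M$.} Let $k\in H$. If $g$ sorts $t$, then $k^{-1}g$ sorts $tk$, so $\mu(tk)=\lambda(\bar tg)\cdot g^{-1}k=\mu(t)\cdot k$. Next let $\sigma=[\Gamma/j]\in M$. The sequences $t$ and $t\sigma$ agree outside $\Gamma$, so $\mu(t)\cdot\sigma=\mu(t\sigma)\cdot\sigma$ by \eqref{act2}. Since every $\lambda^g$ is normal, so is $\mu$. As $t\sigma\sigma=t\sigma$, we get $\mu(t\sigma)\cdot\sigma=\mu(t\sigma)$. Thus $\mu$ respects a generating set of $M$, and hence all of $M$.

Finally, $\mu(t)=\lambda(\bar t\,)$ for sorted $t$, and this is a value of $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Assume \eqref{m1}--\eqref{m4} and $\Rd_c\gA\in\RDF_\alpha$. We may assume that $\gA$ is nontrivial. Let $h$ be a homomorphism from $\Rd_c\gA$ into a set algebra with nonempty base $U$. By Lemmas \ref{lem:sat} and \ref{lem:star}, Theorem \ref{thm:lab} and \eqref{ker}, there is a homomorphism $h_\mu$ with the same kernel from $\gA$ into a set algebra of type $M$. If $U$ is finite, the new base has $\alpha(2\alpha-1)|U|$ elements. The maps $h$ separate the elements of $A$, so the maps $h_\mu$ do too, and $\gA$ is representable. If $h$ is injective, then so is $h_\mu$.
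\end{proof}

\section{$\RA^{cp}_\alpha$ is finitely axiomatizable over $\RA^c_\alpha$}\label{sec:p}

For finite $\alpha$, the claim in the title is the case $M=\Sym(\alpha)$ of Theorem \ref{thm:pos}. We now reduce \eqref{m4} to the single equation \eqref{p4}, and then pass to infinite dimensions.

\begin{lemma}\label{lem:one}
Let $M=\Sym(\alpha)$. If $\Rd_c\gA\in\RDF_\alpha$ and $\gA$ satisfies \eqref{p4} and \eqref{m1}--\eqref{m3}, then \eqref{star} holds.
\end{lemma}
\begin{proof}
Write $Z^\Gamma_{ij}$ for $Z^\Gamma_{[i,j]}$ and $Z_{ij}$ for $Z_{[i,j]}$. By \eqref{act1},
\begin{equation}\label{Zg}
Z^\Gamma_{ij}\cdot g^{-1}=Z^{g\Gamma}_{g(i)g(j)}\qquad\text{for every permutation $g$.}
\end{equation}
We first show that
\begin{equation}\label{meet}
\text{for $i\ne j$, every $\equiv_j$-class meets $Z_{ij}$.}
\end{equation}
Applying the automorphisms $\su_g$ of the Boolean reduct to \eqref{p4}, we obtain all versions of \eqref{p4} with permuted indices. For $\alpha=3$, (U1) and Lemma \ref{lem:B} now give \eqref{meet}. For $\alpha\ge4$ they give that every $\equiv_j$-class meets $Z_{ij}^{\{k,l\}}$, whenever $i,j,k,l$ are distinct.

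Take such indices and let $\xi\in Z_{ij}^{\{k\}}$. Choose $\eta\equiv_k\xi$ in $Z_{ik}^{\{j,l\}}$. Then $\eta$ is fixed by $[i,j]$ and by $[i,k]$, hence by $[j,k]$. By \eqref{Zg} we get $\eta\in Z_{ij}^{\{k,l\}}$, and so $\xi\in Z_{ij}^{\{k,l\}}$. Thus $Z_{ij}^{\{k\}}=Z_{ij}^{\{k,l\}}$ for every $l\notin\{i,j\}$. This set is therefore closed under $\equiv_l$ for all $l\notin\{i,j\}$, and by (U2) it equals $Z_{ij}$. This proves \eqref{meet}.

Now let $\xi$ and $i$ be given. For each $j\ne i$ in turn, move along $\equiv_j$ into $Z_{ij}$. Later moves do not leave $Z_{ij}$, since it is closed under $\equiv_l$ for $l\notin\{i,j\}$. We arrive at some $\eta\equiv_{\alpha\setminus\{i\}}\xi$ that lies in every $Z_{ij}$, $j\neq i$. It is fixed by all the $[i,j]$, hence by $\Sym(\alpha)$. By \eqref{Zg}, $\eta\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p} for finite $\alpha$]
The equations \eqref{p2} are defining relations for $\Sym(\alpha)$ in terms of transpositions, see \cite{Jon} or \cite[Section 1]{ANT}. So $\su_{[i,j]}=\pe_{ij}$ extends to a family $\su_g$, $g\in\Sym(\alpha)$, satisfying \eqref{m2}. Equations \eqref{m1} and \eqref{m3} follow from \eqref{p1} and \eqref{p3}. Now repeat the proof of Theorem \ref{thm:pos}, with Lemma \ref{lem:one} in place of Lemma \ref{lem:star}.
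\end{proof}

\begin{remark}
Equation \eqref{p4} cannot be dropped. Take the set algebra in $\RA^c_\alpha$ with base $\{0,1\}$ whose two atoms consist of the sequences with even and with odd sum. Let each $\pe_{ij}$, $i\ne j$, interchange the atoms. Then \eqref{p1}--\eqref{p3} hold, while \eqref{p4} fails when $x$ is an atom.
\end{remark}

Now let $\alpha$ be infinite, and let $\gA$ have operations $\su_\sigma$ for some maps $\sigma$ that move only finitely many indices. For finite $\Delta\subseteq\alpha$, let $\Rd_\Delta\gA$ be the reduct that keeps the $\cy_i$ with $i\in\Delta$, and those $\su_\sigma$ for which $\sigma$ maps $\Delta$ into $\Delta$ and fixes the other indices. We regard it as an algebra of dimension $|\Delta|$. Let $I$ be the set of finite $\Delta\subseteq\alpha$ containing $0,1,2,3$. The following is a standard ultrafilter argument.

\begin{lemma}\label{lem:inf}
$\gA$ is representable if and only if $\Rd_\Delta\gA$ is representable for all $\Delta\in I$.
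\end{lemma}
\begin{proof}
An algebra of this kind is representable iff it has a Boolean reduct and each $a\ne0$ has a nonempty image under some homomorphism into a set algebra. If $h$ is such a homomorphism for $\gA$ and $t\in h(a)$, then we get one for $\Rd_\Delta\gA$ by keeping only the sequences that agree with $t$ outside $\Delta$.

Conversely, for each $\Delta\in I$ take such a homomorphism $h_\Delta:\Rd_\Delta\gA\to\Sb({}^\Delta U_\Delta)$ and some $t^\Delta\in h_\Delta(a)$. Let $F$ be an ultrafilter on $I$ containing all the sets $\{\Delta:i\in\Delta\}$. Put $U=\prod_{\Delta\in I}U_\Delta$ and
\[
h(b)=\bigl\{t\in{}^\alpha U:\{\Delta:\langle t_i(\Delta):i\in\Delta\rangle\in h_\Delta(b)\}\in F\bigr\}.
\]
Each operation of $\gA$ belongs to $F$-almost all the reducts. Hence $h$ preserves the Boolean operations and the substitutions. It preserves $\cy_i$ because witnesses can be chosen separately for each $\Delta$. Any $t$ with $t_i(\Delta)=t^\Delta_i$ for all $i\in\Delta\in I$ belongs to $h(a)$.
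\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p} for infinite $\alpha$]
By Lemma \ref{lem:inf} applied to $\Rd_c\gA$, each $\Rd_c\Rd_\Delta\gA$ is representable. By the finite case, so is each $\Rd_\Delta\gA$. Now apply the lemma to $\gA$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pa}]
Let $\alpha$ be finite and $M=T$. We derive \eqref{m4} from \eqref{m1}--\eqref{m3} and \eqref{m5}. Let $z$ be the product in \eqref{m4}, and let $\kappa$ be the constant map with value $i$. For $\sigma\in E$ take a collapse $\rho$ with $K_\rho=K_\sigma$. Then $\rho\sigma=\rho$, so
\[
\su_\rho\cy_{(\alpha\setminus K_\sigma)}(x\oplus\su_\sigma x)=\cy_{(\alpha\setminus K_\sigma)}(\su_\rho x\oplus\su_\rho x)=0.
\]
Since $\kappa\rho=\kappa$, it follows that $\su_\kappa z=1$. By \eqref{m5}, $\cy_{(\alpha\setminus\{i\})}z=\su_\kappa\cy_{(\alpha\setminus\{i\})}z\ge\su_\kappa z=1$. So Theorem \ref{thm:pos} applies and gives (i). Part (ii) follows from the finite-dimensional case by Lemma \ref{lem:inf}, as in the preceding proof.
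\end{proof}

\section{Substitutions that are not finitely axiomatizable over $\RA^c_\alpha$}\label{sec:neg}

The ``if'' parts of Theorem \ref{thm:neg} follow from Theorem \ref{thm:pos}. A cyclic group generated by transpositions has order at most two, so part (ii) for permutations follows from part (i). It remains to treat these two cases:
\begin{enumerate}
\item[(I)] $M$ is a permutation group that is not generated by transpositions;
\item[(II)] $\alpha\ge4$, and $M$ is generated by a map $\sigma$ that is neither a permutation nor a collapse.
\end{enumerate}
By \L o\'s' theorem, the following statement completes the proof of Theorem \ref{thm:neg}.

\begin{theorem}\label{thm:ultra}
In cases (I) and (II) there are finite nonrepresentable algebras $\gA_n$ of type $M$ with $\Rd_c\gA_n\in\RA^c_\alpha$, an ultraproduct of which belongs to $\RA^M_\alpha$.
\end{theorem}

The atoms of $\gA_n$ will record colours of some subsequences of a sequence. In a representation of $\Rd_c\gA_n$, a colour may depend on the place where the subsequence occurs. In a representation of $\gA_n$ it may not. We forbid colour combinations at random until no colouring of the second kind is left, while sparing the combinations in which each colour tells its own place.

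Let $G$ be the group of permutations in $M$, and let $\sim$ and $H$ be defined as in Section \ref{sec:pos}. In case (I) we have $M=G\ne H$. In case (II), $G=H=\{\Id\}$ and $\sim$ is equality.

Given a family $\cD$ of subsets of $\alpha$, a \emph{slot} is an injective map of the form $\rho{\restriction}D$ with $\rho\in M$ and $D\in\cD$. If $p$ is a slot, $\rho\in M$ and $\rho p$ is injective, then $\rho p$ is a slot. Put $Y=\{a<\alpha:\alpha\setminus\{a\}\in\cD\}$. For $a\in Y$ let $e_a$ be the slot $\Id{\restriction}(\alpha\setminus\{a\})$.

\begin{lemma}\label{lem:D}
There is a family $\cD$ of proper subsets of $\alpha$ with these properties.
\begin{enumerate}
\item[(a)] $|Y|\ge3$, and the range of every slot contains at least two members of $Y$.
\item[(b)] For all $a\in Y$ with at most one exception, every slot with domain $\alpha\setminus\{a\}$ has the form $ge_a$ with $g\in G$.
\item[(c)] Let $p\ne p'$ be slots with the same domain that agree somewhere. If $t$ is a sequence and $tp=tp'$ is injective, then $p'=[j,l]p$ for some $j\ne l$ with $j\sim l$ and $t_j=t_l$.
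\item[(d)] In case (II), two distinct slots have the same domain.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (I) let $\cD$ consist of all sets of size $\alpha-1$. Only (c) needs an argument. If $p(d)\ne p'(d)$, then $p(d)\notin\ran p'$, since $tp'$ is injective. Likewise $p'(d)\notin\ran p$. As $\ran p'$ misses only one index, there is exactly one such $d$. With $j=p(d)$ and $l=p'(d)$ we get $p'=[j,l]p$ and $t_j=t_l$. If $g,g'\in G$ extend $p,p'$, then $g'=[j,l]g$, so $j\sim l$.

In case (II), suppose first that $|\ran\sigma|\le\alpha-2$. Let $\cD$ consist of all sets of size $\alpha-1$, which carry only the slots $e_a$, and of one further set $J$. If $\sigma$ has a cycle of length at least two, let $J$ be that cycle. If $\sigma$ is idempotent, let $J$ consist of two moved indices with different images; these exist because $\sigma$ is not a collapse. In the remaining case there is $d$ such that $d,\sigma(d),\sigma^2(d)$ are distinct and $\sigma^2(d)$ is fixed by $\sigma$, and we let $J=\{d,\sigma(d)\}$. Each time there are at least two slots with domain $J$, and distinct ones agree nowhere. So (a)--(d) hold.

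Suppose finally that $\ran\sigma=\alpha\setminus\{b\}$. Let $k,k'$ be the two indices with the same image. Name them so that $k=b$ if $b\in\{k,k'\}$, and so that $k\ne\sigma(b)$ otherwise. Let $\cD=\{\alpha\setminus\{a\}:a\ne k'\}$ and $D=\alpha\setminus\{k\}$. Then (a) holds because $\alpha\ge4$. Every member of $\cD$ other than $D$ contains both $k$ and $k'$, so it carries only the identity slot. This gives (b). The map $\sigma{\restriction}D$ is a slot, and it is not the identity because $\sigma$ is not a collapse. This gives (d).

The hypothesis of (c) is never met. If $k=b$, all slots with domain $D$ are permutations of $D$, so an injective $tp=tp'$ forces $p=p'$. If $k\ne b$, then $|\ran\sigma^2|=\alpha-2$, so the only slots with domain $D$ are $e_k$ and $\sigma e_k$. Then $te_k=t\sigma e_k$ gives $t_b=t_{\sigma(b)}$, where $b$ and $\sigma(b)$ are distinct members of $D$. So $te_k$ is not injective.
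\end{proof}

Fix such a $\cD$. Let $r$ be the number of slots, and let $Q$ be the set of orbits $Hp$ of slots. Let $C$ be a nonempty set of \emph{sorts} and $L$ a set with $|L|\ge2$. The members of $Q\times L$ are \emph{colours}. A \emph{pattern} is a map $\gamma$ from the slots to the colours. For $g\in G$ put $\gamma^g(p)=\gamma(gp)$.

\begin{definition}
A pattern $\gamma$ is \emph{regular} if there is $g\in G$ such that $\gamma(p)\in\{Hgp\}\times L$ for all slots $p$. A \emph{ban} is a map $\Phi$ from the injective members of ${}^\alpha C$ to the patterns such that $\Phi(\tau g)=\Phi(\tau)^g$ for all $g\in G$. A pair $(\tau,\gamma)$ is \emph{forbidden} if $\tau$ is injective, $\gamma=\Phi(\tau)$, and $\gamma$ is not regular.
\end{definition}

Note that $(\tau,\gamma)$ is forbidden iff $(\tau g,\gamma^g)$ is. A \emph{colouring of $C$} is a function $\chi$ that assigns a colour to each injective map $D\to C$ with $D\in\cD$. It gives every injective $\tau\in{}^\alpha C$ a pattern $\chi[\tau]$, defined by $\chi[\tau](p)=\chi(\tau p)$.

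\begin{lemma}\label{lem:random}
For every finite $L$ there are a finite $C$ and a ban $\Phi$ such that, for each colouring $\chi$ of $C$, some pair $(\tau,\chi[\tau])$ is forbidden.
\end{lemma}
\begin{proof}
Fix $\chi$. We claim that for every $C_0\subseteq C$ of size $\alpha+1$ there is an injective $\tau\in{}^\alpha C_0$ with $\chi[\tau]$ not regular. Suppose that all these patterns are regular, with witnesses $g_\tau\in G$.

Consider case (I). If $\tau$ and $\tau'$ differ only at $a$, then $\tau e_a=\tau'e_a$, so $Hg_\tau e_a=Hg_{\tau'}e_a$. A permutation is determined by $\alpha-1$ of its values, so $Hg_\tau=Hg_{\tau'}$. Any two injective members of ${}^\alpha C_0$ are joined by a chain of such changes, because the transpositions $[a,\alpha]$ generate $\Sym(\alpha+1)$. Thus all the $Hg_\tau$ are one coset $Hg$. For $k\in G$ we have $\chi[\tau k](e_0)=\chi[\tau](ke_0)$, whence $Hg=Hgk$. This gives $H=G$, a contradiction.

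In case (II) take distinct slots $p,p'$ with the same domain, and injective $\tau,\tau'\in{}^\alpha C_0$ with $\tau p=\tau'p'$. The first component of $\chi(\tau p)$ is then both $\{p\}$ and $\{p'\}$, a contradiction. This proves the claim.

Let $|C|=N$ and $m=|Q\times L|$. By the claim, at least
\[
\binom N{\alpha+1}\Big/(N-\alpha)=\binom N\alpha\Big/(\alpha+1)
\]
subsets of $C$ are ranges of injective sequences with irregular patterns. Choose $\Phi$ uniformly and independently on one representative of each $G$-orbit of injective sequences. Since $G$ acts freely on these sequences, this determines a ban. Sequences with different ranges get independent, uniformly distributed patterns. There are at most $m^{|\cD|N^{\alpha-1}}$ colourings. So the probability that some colouring avoids all forbidden pairs is at most
\[
m^{|\cD|N^{\alpha-1}}\,(1-m^{-r})^{\binom N\alpha/(\alpha+1)},
\]
which is less than $1$ for large $N$.
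\end{proof}

\begin{definition}
Given $C$, $L$ and a ban $\Phi$, an \emph{atom} is a triple $x=(\tau,\varepsilon,\gamma)$ such that
\begin{itemize}
\item $\tau\in{}^\alpha C$;
\item $\varepsilon$ is an equivalence relation on $\alpha$, and $j\mathrel\varepsilon l$ implies $j\sim l$ and $\tau_j=\tau_l$;
\item $\gamma$ assigns a colour to each slot $p$ for which $\tau p$ is injective, and $\gamma([j,l]p)=\gamma(p)$ whenever $j\mathrel\varepsilon l$;
\item $(\tau,\gamma)$ is not forbidden.
\end{itemize}
From now on $X$ is the set of atoms. Two atoms are $\equiv_i$-related if their $\tau$'s and $\varepsilon$'s agree on $\alpha\setminus\{i\}$ and their $\gamma$'s agree on the slots whose range avoids $i$. For $\rho\in M$ let $x\cdot\rho=(\tau\rho,\varepsilon',\gamma')$, where $\gamma'(p)=\gamma(\rho p)$, and $j\mathrel{\varepsilon'}l$ iff $j\sim l$ and $\rho(j)\mathrel\varepsilon\rho(l)$. The algebra $\gC(C,L,\Phi)$ is the Boolean algebra $\Sb(X)$ with
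\[
\cy_iB=\{x:x\equiv_iy\text{ for some }y\in B\},\qquad\su_\rho B=\{x:x\cdot\rho\in B\}.
\]
\end{definition}

The triple $x\cdot\rho$ is again an atom. In case (I) this is because $G$ preserves $\sim$ and the set of forbidden pairs. In case (II), $\sim$ is equality, and $\tau\rho$ is not injective unless $\rho=\Id$. Definition \ref{def:lab} makes sense for this $X$ as well.

\begin{lemma}\label{lem:onto}
Every labelling $\lambda:{}^\alpha U\to X$ is onto. Hence $B\mapsto\lambda^{-1}[B]$ embeds $\Rd_c\gC(C,L,\Phi)$ into a set algebra, and it embeds $\gC(C,L,\Phi)$ if $\lambda$ respects $M$.
\end{lemma}
\begin{proof}
Fix $d\in C$. Any atom is $\equiv_i$-related to an atom $(\tau,\varepsilon,\gamma)$ in which $\tau_i=d$ and $\{i\}$ is an $\varepsilon$-class. To get it, give one and the same colour to all slots $p$ with $i\in\ran p$ and $\tau p$ injective. If $\tau$ is injective, take this colour different from $\Phi(\tau)(e_a)$ for some $a\in Y\setminus\{i\}$. Doing this for each $i$ in turn, we reach the atom in which $\tau$ is constantly $d$, $\varepsilon$ is equality and $\gamma$ is empty. So the relations $\equiv_i$ connect $X$. The range of $\lambda$ is nonempty and closed under them, so it is all of $X$.
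\end{proof}

\begin{lemma}\label{lem:nonrep}
If $C,L,\Phi$ are as in Lemma \ref{lem:random}, then $\gC(C,L,\Phi)$ is not representable.
\end{lemma}
\begin{proof}
Otherwise it has a homomorphism $h$ into a set algebra with nonempty base $U$. As $X$ is finite, each $t\in{}^\alpha U$ lies in $h(\{x\})$ for exactly one atom $x=\lambda(t)$. Since $h$ is a homomorphism, $\lambda$ is a labelling that respects $M$.

The $i$th sort of $\lambda(t)$ depends only on $t_i$; call it $\theta_i(t_i)$. Each $\theta_i:U\to C$ is onto, by Lemma \ref{lem:onto}. Also $\theta_{\rho(i)}=\theta_i$ for $\rho\in M$, as $\lambda$ respects $\rho$. Choose right inverses $\psi_i$ of the $\theta_i$, with $\psi_i=\psi_j$ whenever $\theta_i=\theta_j$. For $\tau\in{}^\alpha C$ put $\hat\tau=\langle\psi_i(\tau_i):i<\alpha\rangle$. Then $\widehat{\tau\rho}=\hat\tau\rho$, and $\lambda(\hat\tau)$ has the form $(\tau,\varepsilon_\tau,\gamma_\tau)$.

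For injective $f:D\to C$ with $D\in\cD$, put $\chi(f)=\gamma_\tau(\Id{\restriction}D)$, where $\tau$ is any extension of $f$. The choice of $\tau$ does not matter, because changing it at some $i\notin D$ keeps the atom in its $\equiv_i$-class. If $\tau$ is injective and $p=\rho{\restriction}D$ is a slot, then
\[
\gamma_\tau(p)=\gamma_{\tau\rho}(\Id{\restriction}D)=\chi(\tau p).
\]
So $\chi[\tau]=\gamma_\tau$, and no pair $(\tau,\chi[\tau])$ is forbidden. This contradicts the choice of $\Phi$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\Phi$ be any ban.
\begin{enumerate}
\item[(i)] If $C$ and $L$ are finite and $|L|>r\alpha^{2\alpha}$, then $\Rd_c\gC(C,L,\Phi)\in\RA^c_\alpha$.
\item[(ii)] If $L$ is infinite and $|C|\le|L|$, then $\gC(C,L,\Phi)\in\RA^M_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:onto} it is enough to build a labelling, which in (ii) must respect $M$. We do so in $\kappa$ steps, where $\kappa=\omega$ in (i) and $\kappa=|L|$ in (ii). The points of the base are ordinals below $\kappa$. They are introduced in increasing order, at most one in each step, and each point $v$ receives a sort $\theta(v)\in C$.

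For a sequence $t$ of points and a slot $p$ with $\theta tp$ injective, the \emph{cell of $t$ at $p$} is
\[
\text{the pair $(Hp,tp)$ in (i),}\qquad\text{the map $tp$ in (ii).}
\]
The \emph{points} of the cell are the values of $tp$. Every cell is coloured when its largest point is introduced. Put $\lambda(t)=(\theta t,\varepsilon_t,\gamma_t)$, where $j\mathrel{\varepsilon_t}l$ iff $j\sim l$ and $t_j=t_l$, and $\gamma_t(p)$ is the colour of the cell of $t$ at $p$.

Whatever the colours are, $\lambda(t)$ meets the first three conditions on an atom. We will make sure that no pair $(\theta t,\gamma_t)$ is forbidden. It then follows from the definitions that $\lambda$ maps each $i$-line into a $\equiv_i$-class, and that it respects $H$ in (i) and $M$ in (ii).

Start with one point; there are no cells yet. List the triples $(t,i,x)\in{}^\alpha\kappa\times\alpha\times X$ in a sequence of length $\kappa$ in which each occurs cofinally often. A step is idle unless the points of $t$ already exist and $x=(\tau,\varepsilon,\gamma)\equiv_i\lambda(t)$. In that case we provide a point $v$ with $\lambda(t(i/v))=x$. This will make $\lambda$ a labelling.

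\emph{An old point may serve.} Suppose that $i\mathrel\varepsilon j$ for some $j\ne i$. An atom in which $i$ is related to $j$ is determined by its $\equiv_i$-class. Indeed, $\tau_i=\tau_j$, and if $\tau p$ is injective and $i\in\ran p$, then $\gamma(p)=\gamma([i,j]p)$, where the range of $[i,j]p$ avoids $i$. So $\lambda(t(i/t_j))=x$.

\emph{Otherwise we add a point.} Introduce a new point $v$ of sort $\tau_i$ and put $t'=t(i/v)$. Call the $t_j$, $j\ne i$, the \emph{parents} of $v$. The cells of $t'$ at slots $p$ with $i\in\ran p$ are called \emph{special}, and they get the colours $\gamma(p)$. This is consistent. If two such slots $p\ne p'$ give the same cell, then they send the same argument to $i$, since $v$ occurs only once in $t'$. By Lemma \ref{lem:D}(c), $p'=[j,l]p$ with $j\ne l$, $j\sim l$ and $t'_j=t'_l$. Then $j,l\ne i$, so $j\mathrel\varepsilon l$ and $\gamma(p')=\gamma(p)$. We now have $\lambda(t')=x$.

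The other cells with largest point $v$ are called \emph{free}. They are coloured as follows.
\begin{itemize}
\item In (i), a free cell $(Hp,f)$ gets a colour from $\{Hp\}\times L$. We require that it occur in no pattern $\Phi(\theta s)$ such that every entry of $s$ is a point of the cell or a parent of one. There are at most $\alpha^2$ possible entries, so at most $r\alpha^{2\alpha}$ colours are excluded.
\item In (ii), a free cell gets a colour that occurs in no pattern $\Phi(\theta s)$, where $s$ is a sequence of existing points, $v$ included. Fewer than $\kappa$ colours are excluded.
\end{itemize}

\emph{No forbidden pair arises.} Let $s$ be a sequence containing $v$, with $\theta s$ injective. The cells of $s$ at the slots $e_a$ with $a\in Y$ and $s_a\ne v$ will be called its \emph{side cells}. They contain $v$, and there are at least two of them.

Suppose that two side cells are special. Then $\ran s\subseteq\ran t'$, and so the ranges are equal. Moreover, $se_a=t'ge_a$ for some $a$ and some $g$, where $g\in H$ in (i) by the definition of cells, and $g\in G$ in (ii) by Lemma \ref{lem:D}(b). Hence $s=t'g$, and $\lambda(s)=x\cdot g$ is an atom.

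So assume that at most one side cell is special. In (ii), the colour of a free side cell shows that $\gamma_s\ne\Phi(\theta s)$, and we are done. In (i), if every cell of $s$ was free when it was coloured, then $\gamma_s$ is regular. Otherwise we find a free side cell, at a slot $e_a$, such that $s_a$ is a parent of one of its points. The rule for free cells then gives $\gamma_s(e_a)\ne\Phi(\theta s)(e_a)$.

If one side cell is special, take any other side cell, at $e_a$ say. It is free, and $s_a$ is a point of the special cell other than $v$, hence a parent of $v$. If no side cell is special, take a special cell of $s$, at a slot $p$ and with largest point $z$. By Lemma \ref{lem:D}(a) there is $a\in Y\cap\ran p$ with $s_a\ne z$. Then $s_a$ is a parent of $z$, and $s_a<z\le v$. So the cell at $e_a$ is a free side cell containing $z$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ultra}]
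For $n>r\alpha^{2\alpha}$ let $|L_n|=n$, take $C_n$ and $\Phi_n$ from Lemma \ref{lem:random}, and put $\gA_n=\gC(C_n,L_n,\Phi_n)$. This finite algebra is not representable, by Lemma \ref{lem:nonrep}, and $\Rd_c\gA_n\in\RA^c_\alpha$ by Lemma \ref{lem:step}(i).

Let $C,L,\Phi$ be the ultraproducts of the $C_n,L_n,\Phi_n$ over a nonprincipal ultrafilter. Then $\Phi$ is a ban and $|C|\le2^{\aleph_0}=|L|$. An atom is described by boundedly many sorts and colours together with a relation on $\alpha$. Being an atom, the relations $\equiv_i$ and the action of $M$ are first-order in these data. So the ultraproduct of the atom structures of the $\gA_n$ is the atom structure defined by $C,L,\Phi$. An ultraproduct of full complex algebras embeds into the full complex algebra of the ultraproduct of the underlying structures \cite[Section 3.6]{Gol}. Hence the ultraproduct of the $\gA_n$ embeds into $\gC(C,L,\Phi)$, which lies in $\RA^M_\alpha$ by Lemma \ref{lem:step}(ii).
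\end{proof}

We end with what remains undecided.

\begin{problem}\label{prob}
For which monoids $M\subseteq T$ is $\RA^M_\alpha$ finitely axiomatizable over $\RA^c_\alpha$? In particular, does Theorem \ref{thm:neg}(ii) hold for $\alpha=3$? Up to renaming indices, the only maps not covered there are $\langle0,0,1\rangle$ and $\langle1,0,0\rangle$.
\end{problem}

\end{document}
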